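# Secrecy Capacity of Fast Fading Eavesdropper Channels: A Universal Approximation and Exact Limits

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study the wiretap channel with a known Gaussian main channel and a fading eavesdropper. Its secrecy capacity has an explicit formula for infinitely long coherence intervals, and evaluating it for finite ones is a long-standing problem. We give an explicit integral that determines it up to universal constant factors in rate and in main-channel gain, for every fading law, power and coherence length. The converse rests on a new bound on how abruptly mutual information can saturate in Gaussian noise. For a Rayleigh eavesdropper with average gain advantage $\rho\to\infty$, we obtain the exact asymptotic capacity $P(\ln\ln\rho)^2/(32\rho\ln^2\rho)$ at every fixed SNR $P$ and coherence length. This is below the slow-fading capacity by an unbounded factor. When the main channel also fades and is unknown to the transmitter, we find the exact secrecy capacity per unit energy, and the exact jamming power with which a half-duplex active eavesdropper prevents secrecy in the absence of feedback.

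## I. Introduction

In the models of [1] and [2], secrecy requires the legitimate receiver (Bob) to have some advantage over the eavesdropper (Eve). Fading can supply this advantage even when Eve is much stronger on average, because her channel is occasionally weak.

If the transmitter (Alice) knows both channels, she can simply wait for these occasions [4], [5]. Gopala, Lai and El Gamal [3] showed that she need not know Eve's channel, provided that each coherence interval is long enough to hold a capacity-achieving codeword.

Much less is known without that proviso. Li, Yates and Trappe [6] considered a fixed main channel and a fast Rayleigh eavesdropper. They obtained positive rates from artificial noise and bursting, and observed that QAM can outperform Gaussian signaling. The capacity is listed as unknown by Khisti and Wornell [7], and by Amariucai and Wei [8], whose study of half-duplex active eavesdropping is our starting point. It is known when the two gains are stochastically ordered [9]. Otherwise, the converses known to us [5], [10] couple the two receivers, do not depend on the coherence length, and cannot tell whether fast fading costs anything. Since secrecy rates against a strong Eve are very small, an approximation with a fixed additive gap would not decide this either.

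We consider blocks of $T\ge1$ complex symbols,
$$Y=\sqrt{h_M}\,X+N_M,\qquad Z=\sqrt{h_W}\,X+N_W,$$
under the following assumptions.

i) The noises are independent $\mathcal{CN}(0,I_T)$ vectors. Alice's average power per symbol is at most $P$.

ii) The gains are i.i.d. across blocks, with $\mathbf E\ln(1+h_M)$ and $\mathbf E\ln(1+h_W)$ finite.

iii) Each receiver knows its own channel. Alice knows only the statistics, and there is no feedback.

iv) The error probability and the leakage per symbol must vanish. The secrecy capacity $C_s$ is measured in nats per symbol.

Write $F(t)=\Pr\{h_W\le t\}$ and
$$\Phi(h)=\int_0^hF(t)\,\min\left\{1,\;Pt,\;e^TF(t)^{t/h}\right\}\frac{dt}t.\tag1$$
We prove the following.

- For a fixed main gain $h$, and all $F$, $P$ and $T$, we have $\frac1{20}\Phi(h/400)\le C_s\le56\,\Phi(74h)$ (Theorem 3).
- For a strong Rayleigh eavesdropper, this gives $C_s$ within a universal factor (Corollary 4). We also find the exact asymptotics, for any number of antennas at Eve (Theorem 5).
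- For arbitrary laws of both gains, we compute $\lim_{P\to0}C_s/P$. It follows that $C_s>0$ unless $h_W$ stochastically dominates $h_M$ (Theorem 7).
- For the active eavesdropper of [8] without feedback, we find the exact jamming threshold under arbitrary fading (Theorem 8).

We use the I-MMSE identity [13], whose application to wiretap converses appears in [14]. Rare large pulses are Verdú's flash signaling [15], and their sharp estimation thresholds are familiar from sparse inference [16], as is the use of two samples from one posterior. Other quantitative limits on data processing in Gaussian noise appear in [17]. Low-power secrecy with known channels is treated in [11].

## II. Information Profiles and the Slow-Fading Bound

An *input pair* $(V,X)$ consists of a finite-valued $V$ and a vector $X\in\mathbb C^T$ with finite energy $\mathcal E=\mathbf E|X|^2$. Throughout, $N$ denotes an independent $\mathcal{CN}(0,I_T)$ vector. The *profile* and the secrecy rate per block of the pair are
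$$g(\gamma)=I(V;\sqrt\gamma X+N),\qquad\Gamma=\mathbf Eg(h_M)-\mathbf Eg(h_W).$$

The Csiszár–Körner theorem [2], with the time-sharing variable required by a cost constraint [12], gives two facts in its standard extension to Gaussian outputs.

- Every pair with $\mathcal E\le TP$ satisfies $\Gamma\le TC_s$.
- If every pair satisfies $\Gamma\le\psi(\mathcal E)$, where $\psi$ is concave and nondecreasing, then $TC_s\le\psi(TP)$.

Finite $V$ suffices in the second fact because, given the time-sharing variable, $V$ is the message. If $X$ is discrete with finite entropy, we may also take $V=X$, as a limit of finite-valued functions of $X$. Then $\Gamma=H(X|Z,h_W)-H(X|Y,h_M)$.

Let $m_1(\gamma)$ and $m_2(\gamma)$ be the minimum mean-square errors in estimating $X$ from $\sqrt\gamma X+N$, respectively without and with knowledge of $V$. By [13],
$$g'=m_1-m_2,\qquad0\le g'(\gamma)\le\min\{\mathcal E,T/\gamma\}.\tag2$$
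Hence
$$\Gamma=\int_0^\infty w(\gamma)g'(\gamma)\,d\gamma,\qquad w(\gamma)=\Pr\{h_M>\gamma\}-\Pr\{h_W>\gamma\}.\tag3$$
For $h_M=1$ this reads
$$\Gamma=\int_0^1Fg'\,d\gamma-\int_1^\infty(1-F)g'\,d\gamma.\tag4$$

With long blocks, a good code makes $g'$ drop to zero just before $\gamma=1$, and the second integral disappears. This yields the capacity of [3],
$$C_\infty=\int_0^1F(t)\frac{P}{1+Pt}\,dt,\tag5$$
which is an upper bound for every $T$. Up to a factor of two, (5) is $\Phi(1)$ without the third term of the minimum. That term is therefore the price of fast fading.

We record two tools. Write $\|\cdot\|$ for total variation distance, with values in $[0,1]$. For $\gamma<s$, let $S$ be $X$ plus white Gaussian noise of variance $1/s$, and set
$$W=S+\sqrt\sigma N,\qquad\sigma=1/\gamma-1/s.$$
Thus $W$ is an observation of $X$ at gain $\gamma$. Let $\pi_x=P_{V|S=x}$, and define the orthogonal projection $\Pi f=\mathbf E[f|W,V]-\mathbf E[f|W]$. Applying (2) with input $S$ and gain $1/\sigma$ gives
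$$g'(\gamma)=\frac{\mathbf E|\Pi S|^2}{(\sigma\gamma)^2}=\frac{\mathbf E|\Pi N|^2}{\sigma\gamma^2}.\tag6$$
Also, if $|f(S,W)|\le M$, then
$$\mathbf E|\Pi f|^2\le4M^2\,\mathbf E\|P_{S|W,V}-P_{S|W}\|=4M^2\,\mathbf E\|\pi_S-P_{V|W}\|.\tag7$$
The last two expectations both equal $\|P_{SVW}-P_WP_{S|W}P_{V|W}\|$.

## III. The Secrecy Capacity with a Known Main Channel

### A. Information cannot saturate abruptly

By (4), a good input against a strong Eve must reveal almost nothing new beyond Bob's gain. The next lemma shows that such an input has already revealed almost everything at much smaller gains. It allows any prefix channel from $V$ to $X$, and thus any form of artificial noise. It needs no power constraint.

*Lemma 1:* For every input pair and every $0<\gamma\le1$,
$$\gamma g'(\gamma)\le56\cdot2^T\,[g(4)-g(2)]^{\gamma/74}.\tag8$$

*Proof:* Let $\delta=g(4)-g(2)$. By (2), we may assume $\delta<1$. Take $s=4$ above, and let $\mu$ be the law of $S$. For any $\sigma>0$, let $S'$ be a conditionally independent copy of $S$ given $W=S+\sqrt\sigma N$, and put $\epsilon(\sigma)=\mathbf E\|\pi_S-\pi_{S'}\|$. Convexity and the triangle inequality give
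$$\mathbf E\|\pi_S-P_{V|W}\|\le\epsilon(\sigma)\le2\,\mathbf E\|\pi_S-P_{V|W}\|.\tag9$$
For $\sigma=1/4$, the observation $W$ has gain 2, so $\mathbf ED(\pi_S\|P_{V|W})=\delta$. Pinsker's inequality yields $\epsilon(1/4)\le\sqrt{2\delta}$.

We compare the laws of $(S,S')$ at different noise levels. Let $\varphi_\sigma(y)=(\pi\sigma)^{-T}e^{-|y|^2/\sigma}$ and $p_\sigma=\mu*\varphi_\sigma$. With $\bar x=(x+x')/2$, the density of $(S,S')$ with respect to $\mu\otimes\mu$ is
$$K_\sigma(x,x')=\int\frac{\varphi_\sigma(y-x)\varphi_\sigma(y-x')}{p_\sigma(y)}dy=\varphi_{2\sigma}(x-x')\int\frac{\varphi_{\sigma/2}(y-\bar x)}{p_\sigma(y)}dy.\tag{10}$$
Define $q(\bar x)=\int e^{-8|\bar x-z|^2/3}\mu(dz)$. Jensen's inequality gives
$$K_{1/4}(x,x')\ge\frac{\varphi_{1/2}(x-x')}{p_{3/8}(\bar x)}=\Big(\frac34\Big)^T\frac{e^{-2|x-x'|^2}}{q(\bar x)}.\tag{11}$$

Now take $\sigma=1/\gamma-1/4\ge3/4$, and fix $r>0$. Call $(x,x',y)$ *good* if $|y-x|^2$ and $|y-x'|^2$ are both at most $\sigma r$. A good triple has $|y-\bar x|^2\le\sigma r$ and $|x-x'|^2\le4\sigma r$. From $|y-z|^2\le2|y-\bar x|^2+2|\bar x-z|^2$ and $2/\sigma\le8/3$, we get
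$$(\pi\sigma)^Tp_\sigma(y)\ge e^{-2r}q(\bar x).$$
The good part of the integral (10) is therefore at most $2^{-T}e^{2r}/q(\bar x)$, and it vanishes unless $|x-x'|^2\le4\sigma r$. By (11), it is at most $e^{2r+8\sigma r}K_{1/4}=e^{8r/\gamma}K_{1/4}$.

Since $\mathbf Ee^{|N|^2/2}=2^T$ and $v\le2e^{v/4}$ for $v\ge0$,
$$\Pr\{|N|^2>r\}\le2^Te^{-r/2},\qquad\mathbf E[|N|^2;|N|^2>r]\le2^{T+1}e^{-r/4}.\tag{12}$$
The pairs $(S,W)$ and $(S',W)$ have the same law. Separating good and bad triples thus gives
$$\epsilon(\sigma)\le2^{T+1}e^{-r/2}+e^{8r/\gamma}\sqrt{2\delta}.$$

Finally, split $N$ according to whether $|N|^2\le r$. Using (6), (7), (9), (12) and $\sigma\gamma\ge3/4$,
$$\gamma g'(\gamma)\le\frac43\left[8r\epsilon(\sigma)+2^{T+2}e^{-r/4}\right]\le48\cdot2^Te^{-r/4}+16e^{9r/\gamma}\sqrt\delta.$$
If $\delta=0$, let $r\to\infty$. Otherwise take $r=(2\gamma/37)\ln(1/\delta)$. The right side becomes $48\cdot2^T\delta^{\gamma/74}+16\delta^{1/74}$, which proves (8). ∎

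### B. A sparse scheme and a dense scheme

Both schemes use constellations that Bob resolves with very high reliability, but that leave Eve uncertain when $h_W\le t$. Call a set *$d$-separated* if its pairwise distances are at least $d$. Lemma 9 in Appendix A shows that an input on such a set satisfies
$$H(X|X+N)\le2\cdot9^Te^{-d^2/4}\quad\text{if }d^2\ge8T.\tag{13}$$

*Proposition 2:* Let $h_M=1$, $0<t\le1/400$ and $F(t)>0$. Put $\ell(t)=\ln(1/F(t))$ and $x(t)=400\,t\,\ell(t)$.

(a) If $0<u\le\min\{1,Pt,e^{T-x(t)/4}\}$, then $C_s\ge uF(t)/4$.

(b) If $x(t)\le2T$ and $Pt\ge1$, then $C_s\ge\int_0^tF(\gamma)\frac P{1+P\gamma}d\gamma$.

*Proof:* (a) Choose $p\in(0,u]$ such that $pD=uT$, where $D=T+\ln(1/p)$. Then $D\ge T+\ln(1/u)\ge100\,t\,\ell(t)$.

Let $d^2=D/(8t)\ge 8T$. Take a maximal $d$-separated subset, containing 0, of the ball of radius $2d$ about the origin. The balls of radius $d$ about its points cover the larger ball, so it has at least $4^T-1\ge e^T$ nonzero points. Let $X$ be uniform on these with probability $p$, and zero otherwise. Then
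$$H(X)\ge pD=uT,\qquad\mathcal E\le4d^2p=\frac{uT}{2t}\le TP.$$
When $h_W\le t$, Eve learns at most $t\mathcal E\le uT/2$. Thus $H(X|Z,h_W)\ge uTF(t)/2$.

On Bob's side, $d^2/4-\ell(t)\ge(D/t)(\frac1{32}-\frac1{100})\ge8.5D$. By (13),
$$H(X|Y)\le2\cdot9^Te^{-8.5T}uF(t)\le uF(t)/4.$$
Subtracting proves (a).

(b) Let $d^2=T/(16t)\ge 8T$, and take a maximal $d$-separated subset of $\mathbb C^T$ containing 0. Let $X$ be its point nearest to $G\sim\mathcal{CN}(0,\frac P4I_T)$. Then $|X-G|\le\min\{d,|G|\}$, so $\mathcal E\le TP$. The Gaussian rate-distortion bound gives
$$H(X)\ge T\ln\frac{P/4}{d^2/T}=T\ln(4Pt)\ge T\ln2+T\ln(1+Pt).$$
Eve learns at most $T\ln(1+Ph_W)$. Averaging over $h_W\le t$, we get
$$H(X|Z,h_W)\ge TF(t)\ln2+T\int_0^tF(\gamma)\frac P{1+P\gamma}d\gamma.$$
Here $d^2/4-\ell(t)\ge(T/t)(\frac1{64}-\frac1{200})\ge4.25T$. So (13) gives $H(X|Y)\le F(t)\ln2$, and (b) follows. ∎

### C. The approximation theorem

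*Theorem 3:* Let $h_M=h>0$ be fixed. For every eavesdropper law $F$, every $P>0$ and every $T\ge1$,
$$\frac1{20}\,\Phi\Big(\frac h{400}\Big)\le C_s\le56\,\Phi(74h).\tag{14}$$

We make three remarks before the proof.

(1) There is no additive error, so (14) remains informative however small $C_s$ is. The constants have not been optimized.

(2) The lower bound uses $V=X$. With a known main channel, artificial noise is therefore worth at most a constant factor in rate and a constant number of decibels.

(3) Suppose that $h_M$ fades independently of $h_W$ and is announced publicly in advance. Blocks with different main gains then form parallel wiretap channels, whose capacities add [4]. Thus (14) applies under the expectation over $h_M$ and the optimization of power.

*Proof:* Rescaling $X$ reduces the statement to $h=1$.

*Upper bound.* The function $\Phi(74)$ is concave and nondecreasing in $P$. It therefore suffices to show, for every $P$, that a pair with $\mathcal E=TP$ has $\Gamma\le56T\Phi(74)$. Let $\delta=g(4)-g(2)$.

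Suppose first that $F(4)\le1/2$. The second integral in (4) is then at least $\delta/2$. For each $\gamma\in(0,1)$, either $F(\gamma)g'(\gamma)\le\delta/2$, or $\delta<2TF(\gamma)/\gamma$ by (2). In the latter case, Lemma 1 and $(2T/\gamma)^{\gamma/74}\le e^{T/37}$ give
$$\gamma g'(\gamma)\le56\,e^TF(\gamma)^{\gamma/74}.$$
Together with (2), this shows that in both cases
$$F(\gamma)g'(\gamma)\le\frac\delta2+\frac{56T}\gamma F(\gamma)\min\{1,P\gamma,e^TF(\gamma)^{\gamma/74}\}.$$
Integrating over $(0,1)$ and using (4) proves the claim.

Now suppose that $F(4)>1/2$. The interval $[4,8]$ in (1) gives $\Phi(74)\ge\frac{\ln2}2\min\{1,P\}$. By (2) and (4),
$$\Gamma/T\le\int_0^1F(\gamma)\min\{1,P\gamma\}\,d\gamma/\gamma.$$
Where $e^TF(\gamma)^{\gamma/74}\ge1$, this integrand is that of $\Phi(74)$. Elsewhere $F(\gamma)\le e^{-74/\gamma}\le\gamma/74$, and these points contribute at most $\min\{1,P\}/74$. Hence $\Gamma\le2T\Phi(74)$.

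*Lower bound.* Only points $t\le1/400$ with $F(t)>0$ matter. The integrand of $\Phi(1/400)$ is $F(t)\min\{1,Pt,e^{T-x(t)}\}/t$.

Let $\mathcal A$ consist of the points with $x(t)\le2T$ or $Pt\le e^{-x(t)/4}$. For every $t\in\mathcal A$,
$$\int_0^tF(\gamma)\min\{1,P\gamma\}\,d\gamma/\gamma\le4C_s.$$
Indeed, if $Pt\le1$, the integral is at most $PtF(t)$, and Proposition 2(a) applies with $u=Pt$. If $Pt>1$, part (b) applies. Letting $t$ approach $\sup\mathcal A$ shows that $\mathcal A$ contributes at most $4C_s$.

Divide the remaining points into the sets $\mathcal A_j$, $j\ge2$, on which $j\le x(t)<j+1$. On $\mathcal A_j$ we have $e^{T-x(t)}\le e^{-j/2}$. Part (a), with $u=e^{-x(t)/4}$, also gives $F(t)\le4C_se^{(j+1)/4}$ there.

If $t,t'\in\mathcal A_j$ and $v=t'/t\ge3/2$, then
$$\ell(t)-\ell(t')\ge\frac{jv-(j+1)}{400t'}\ge2v-3.$$
Since $F$ is nondecreasing, every $t'\in\mathcal A_j$ therefore satisfies
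$$\int_{\mathcal A_j\cap(0,t']}F(t)\frac{dt}t\le F(t')\Big(\ln\frac32+\int_{3/2}^\infty e^{3-2v}\frac{dv}v\Big)\le F(t').$$
Summing the contributions,
$$\Phi(1/400)\le4C_s+4C_s\sum_{j\ge2}e^{(j+1)/4-j/2}\le20C_s.\qquad∎$$

### D. The Rayleigh eavesdropper

For Rayleigh fading, the changes of gain in (14) can be absorbed into the constant factor. Below, $\asymp$ means that the ratio lies between two positive absolute constants.

*Corollary 4:* Let $h_M=1$, and let $h_W$ be exponential with mean $\rho\ge e$. Put $L=\ln\rho$. For all $P$ and $T$,
$$C_s\asymp\frac c\rho\min\{1,Pc\},\qquad c=\min\Big\{1,\frac{T+\ln^+(L/(PT))}L\Big\}.\tag{15}$$

*Proof:* For $a\in\{1/400,74\}$ and $t\le a$, we have $F(t)\asymp t/\rho$ and $F(t)^{t/a}\asymp e^{-tL/a}$. Rescaling $t$ in (14) gives
$$\rho C_s\asymp\int_0^1\min\{1,Pt,e^{T-tL}\}\,dt.$$
The part $t\le c$ is at most $c\min\{1,Pc\}$. If $c<1$, the rest is at most $L^{-1}\min\{1,PT/L\}\le c\min\{1,Pc\}$.

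For the reverse inequality, let $t\le c/2$ and $y=L/(PT)$. If $y\le1$, then $e^{T-tL}\ge1$. If $y>1$, then
$$e^{T-tL}\ge y^{-1/2}\ge\frac{1+\ln y}{2y}\ge Pt.$$
So the integral is at least $\int_0^{c/2}\min\{1,Pt\}dt\ge\frac c8\min\{1,Pc\}$. ∎

By comparison, $C_\infty\asymp\min\{1,P\}/\rho$. For $P\ge1$, a coherence length of order $\ln\rho$ is thus necessary and sufficient to retain a constant fraction of the slow-fading capacity. Power cannot replace it, since $\sup_PC_s\asymp\rho^{-1}\min\{1,T/\ln\rho\}$.

At fixed power we can also identify the constant.

*Theorem 5:* Let $h_M=1$, and let Eve have $m$ antennas, so that $h_W$ is a sum of $m$ independent exponentials of mean $\rho$. Put $L=m\ln\rho$ and $\tau=(\ln L)/(4L)$. For fixed $P$, $T$ and $m$, as $\rho\to\infty$,
$$C_s=(1+o(1))\frac{P\,\tau^{m+1}}{(m+1)!\,\rho^m},\tag{16}$$
and on-off keying is asymptotically optimal. In particular, for $m=1$,
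$$C_s\sim\frac{P(\ln\ln\rho)^2}{32\,\rho\,(\ln\rho)^2}.$$

*Proof:* Fix $\eta\in(0,1/20]$. On $[0,1]$ we have $F(\gamma)\le e^{-L}\gamma^m/m!$, and the ratio of the two sides tends uniformly to 1.

*Achievability.* Send a fixed pulse of energy $Q=4(1+\eta)L$ with probability $p=TP/Q$, and zero otherwise. The first bound of Lemma 9 gives $H(X|Y)\le e^{-(1+\eta)L}$. Let
$$\tau'=\frac{\ln(1/p)}Q\sim\frac\tau{1+\eta}.$$
Then $H(X)\ge TP\tau'$, and Eve learns at most $TPh_W$. Therefore
$$H(X|Z,h_W)\ge TP\,\mathbf E(\tau'-h_W)^+=TP\int_0^{\tau'}F(\gamma)\,d\gamma.$$
Bob's equivocation is negligible in comparison. Let $\rho\to\infty$ and then $\eta\to0$.

*Converse.* We show that, for large $\rho$, every input pair satisfies
$$\Gamma\le\frac{e^{-L}\tau^{m+1}}{(m+1)!}\left[\mathcal E+K\eta(\mathcal E+T)\right],\tag{17}$$
where $K$ depends only on $m$. The right side is affine in $\mathcal E$, so this proves (16).

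We may assume $\Gamma>0$. By (2), the first integral in (4) is at most $Te^{-L}$. Since $F(4)\to0$, it follows that
$$g(4)-g(1)\le2Te^{-L}.\tag{18}$$
Lemma 1 now gives $\gamma g'(\gamma)=O(e^{-\gamma L/74})$ on $(0,1]$, uniformly in the pair. With $\kappa=296(m+1)$, we obtain
$$\int_0^1\gamma^mg'\,d\gamma=O(L^{-m}),\qquad\int_{\kappa\tau}^1\gamma^mg'\,d\gamma=O(L^{-m-2})=o(\tau^{m+1}).$$

The first estimate proves (17) when $\mathcal E>L/\ln L$. When $\mathcal E\le L/\ln L$, use $g'\le\mathcal E$ on $(0,(1+6\eta)\tau)$. On $[(1+6\eta)\tau,\kappa\tau]$, Lemma 10 in Appendix B gives $g'\le113\eta(\mathcal E+T)$. Inserting these bounds and the second estimate into $\Gamma\le\frac{e^{-L}}{m!}\int_0^1\gamma^mg'\,d\gamma$ proves (17). ∎

## IV. An Unknown Main Channel and the Active Eavesdropper

We now let both gains have arbitrary laws. The weight $w$ in (3) may change sign many times, and Alice would like $g'$ to be supported where $w$ is positive. Lemma 1 permits a sharp cutoff when the amount of information is very small. The following construction provides two such cutoffs.

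*Lemma 6:* Fix $0<a<b$, and define the ramp $r_{a,b}(\gamma)=\min\{\gamma,b\}-\min\{\gamma,a\}$. For every small $\mathcal E>0$ there is a binary input pair of energy $\mathcal E$ such that $g/\mathcal E\to r_{a,b}$ uniformly on $[0,\infty)$ as $\mathcal E\to0$.

*Proof:* First let $X$ be a pulse of energy $Q$ with probability $p=e^{-bQ}$, and zero otherwise. Its mutual information $I(\gamma)$ at gain $\gamma$ is at most $\min\{\gamma pQ,\,p(bQ+1)\}$.

When the pulse is sent, the log-likelihood ratio $\Lambda$ is Gaussian with mean $\gamma Q$ and variance $2\gamma Q$. Keeping only the pulse's contribution to the mutual information, we get, for $\gamma\le b$,
$$\frac{I(\gamma)}p\ge\mathbf E\left[\Lambda-\ln(1-p+pe^\Lambda)\right]\ge\mathbf E\min\{\Lambda,bQ\}-\ln2\ge\gamma Q-\sqrt{2bQ}-\ln2.$$
Since $I$ is nondecreasing, $I(\gamma)/(pQ)\to\min\{\gamma,b\}$ uniformly as $Q\to\infty$.

Now let $\Pr\{V=1\}=e^{-(b-a)Q}$. If $V=0$, send zero. If $V=1$, send the pulse with probability $e^{-aQ}$. Then $\mathcal E=Qe^{-bQ}$, which takes every small positive value. Apply the limit above to both terms of
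$$g(\gamma)=I(X;\sqrt\gamma X+N)-I(X;\sqrt\gamma X+N\,|\,V).\qquad∎$$

*Theorem 7:* For arbitrary fading laws and every $T$,
$$\lim_{P\to0}\frac{C_s}P=\sup_{P>0}\frac{C_s}P=\sup_{0<a<b<\infty}\int_a^bw(\gamma)\,d\gamma.\tag{19}$$
Consequently, at any $P>0$, the secrecy capacity is zero if and only if $h_W$ stochastically dominates $h_M$, that is, $w\le0$.

That dominance forces zero capacity is known [10]. The new assertion is that any failure of dominance suffices for secrecy, even when $T=1$.

*Proof:* By (2) and (3),
$$\Gamma=\int_0^{\mathcal E}\int_{\{\gamma:\ m_2(\gamma)\le u<m_1(\gamma)\}}w(\gamma)\,d\gamma\,du.$$
The inner domain is an interval, because $m_1$ and $m_2$ are nonincreasing. So $\Gamma$ is at most $\mathcal E$ times the last supremum in (19), which proves the converse.

The pairs of Lemma 6 satisfy
$$\Gamma/\mathcal E\to\mathbf Er_{a,b}(h_M)-\mathbf Er_{a,b}(h_W)=\int_a^bw\,d\gamma.$$
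This proves (19). The last assertion follows because $w$ is right-continuous and $C_s$ is nondecreasing in $P$. ∎

We turn to the conservative scenario of [8], without feedback. In each block Eve either listens, or jams with white Gaussian noise of power $J$. We put $J=0$ when she listens. Her mode and power are i.i.d. across blocks and independent of the signal and the gains. She chooses their law after seeing the code, subject to $\mathbf EJ\le\mathscr J$. Bob learns $J$, so his equivalent gain is $h_M/(1+J)$. One code must be reliable and secret against every such law.

*Theorem 8:* Define
$$\mathscr J^*=\inf\Big\{\mathbf EJ:\ J\ge0\text{ independent of }h_M,\ \ h_W\text{ stochastically dominates }\frac{h_M}{1+J}\Big\},$$
with $\inf\emptyset=\infty$. For every $P>0$ and $T\ge1$, a positive secrecy rate is achievable if and only if $\mathscr J<\mathscr J^*$.

*Proof:* Bounded-mean sets of laws of $J$ are convex and weakly compact. For a ramp $r$, the functional
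$$\Delta_r=\mathbf E\,r\big(h_M/(1+J)\big)-\mathbf E\,r(h_W)$$
is affine and weakly continuous in the law of $J$. Dominance holds exactly when $\Delta_r\le0$ for all ramps. In particular, a finite $\mathscr J^*$ is attained.

Suppose that $\mathscr J\ge\mathscr J^*$. A code must be reliable under a minimizing law, and secret when Eve always listens. It is then a code for a passive wiretap channel whose capacity is zero by Theorem 7.

Suppose that $\mathscr J<\mathscr J^*$. Every admissible law has $\Delta_r>0$ for some ramp, and by compactness finitely many ramps $r_1,\dots,r_k$ suffice. The vectors $(\Delta_{r_1},\dots,\Delta_{r_k})$ form a compact convex set disjoint from the nonpositive orthant. Separation gives rational weights $\theta_i\ge0$, summing to one, such that $\sum_i\theta_i\Delta_{r_i}\ge\beta>0$ for every admissible law.

Use the pairs of Lemma 6, with a common small energy $\mathcal E<TP$, independently on a finite group of blocks in the proportions $\theta_i$. For small enough $\mathcal E$, Bob's mutual information under every admissible law exceeds that of an always-listening Eve by at least $\beta\mathcal E/2$ per block.

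Bob can round his gain down to a finite grid by adding noise, and then quantize his output. The loss is uniformly small, since these profiles are bounded, monotone and continuous. He now has a compound channel with finite alphabets. At any rate below its smallest mutual information, an i.i.d. random codebook is, with high probability, reliable uniformly over the family [18]. Random binning [2] of that codebook gives a positive rate that is secret from an always-listening Eve. Any other strategy gives her an erased version of the same observation. ∎

Two cases show how strongly the threshold depends on the fading.

(1) Let $h_M$ and $h_W$ be exponential with parameters $\lambda_M$ and $\lambda_W$. Jensen's inequality, applied to $\mathbf Ee^{-\lambda_M(1+J)\gamma}$, gives $\mathscr J^*=(\lambda_W/\lambda_M-1)^+$. The positivity condition found in [8] for Gaussian inputs is thus the threshold for all codes without feedback.

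(2) If $h_M=h$ is fixed, then $\mathscr J^*=\mathbf E(h/h_W-1)^+$. For a single-antenna Rayleigh eavesdropper this is infinite, so no finite budget lets her prevent secrecy. With two antennas it is finite.

## V. Conclusions

Short coherence intervals preserve both the possibility of secrecy and its minimum energy cost, but they can reduce the rate by an unbounded factor. With a known main channel, the loss is captured, up to universal constants, by the single term $e^TF(t)^{t/h}$ in (1).

We have not obtained an exact formula at all parameter values, and the constants in Theorem 3 are large. When the main channel is also unknown to Alice, our results cover positivity and the low-power limit. A uniform approximation at all powers remains open in that case.

## Appendix A: The Equivocation of a Separated Constellation

*Lemma 9:* If $X$ takes values in a $d$-separated set $\mathcal C\subset\mathbb C^T$, then
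$$H(X|X+N)\le\mathbf E\sum_{x'\in\mathcal C\setminus\{X\}}e^{-|X-x'|^2/4}.$$
If $d^2\ge8T$, the right side is at most $2\cdot9^Te^{-d^2/4}$.

*Proof:* Bound the conditional entropy by the cross-entropy of the posterior proportional to $e^{-|y-x|^2/2}$ on $\mathcal C$. Using $\ln(1+v)\le v$,
$$H(X|X+N)\le\mathbf E\sum_{x'\ne X}e^{-|X-x'|^2/2-\mathrm{Re}\langle X-x',N\rangle}.$$
Averaging over $N$ gives the first bound.

By volume, the number of other points within squared distance $v\ge d^2$ of a given point is at most
$$(1+2\sqrt v/d)^{2T}\le(9v/d^2)^T\le9^Te^{(v-d^2)/8}.$$
Integrating this against $\frac14e^{-v/4}$ over $[d^2,\infty)$ gives the second bound. ∎

## Appendix B: The Sharp Cutoff Used in Theorem 5

*Lemma 10:* Fix $T$, $\kappa$ and $\eta\in(0,1/20]$, and let $\tau=(\ln L)/(4L)$. For all large $L$, every pair satisfying (18) and $\mathcal E\le L/\ln L$ obeys
$$g'(\gamma)\le113\,\eta\,(\mathcal E+T)\qquad\text{for }(1+6\eta)\tau\le\gamma\le\kappa\tau.$$

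*Proof:* All estimates are uniform in the pair and in $\gamma$. By (18), some $s\in[1,1+\eta]$ has $g'(s)=O(e^{-L})$. Let $S$ be the observation at gain $s$, as in Section II, and let $p\le1$ be its density. Put $R=(2-2\eta)\sqrt L$.

*Step 1: The posterior of $V$ is nearly constant on $\{|S|\le R\}$.* Define
$$\mathcal G=\{y:|y|\le R,\ p(y)\ge L^{-T-4}\},\qquad\mathcal G_0=\mathcal G\cap\{|y|\le\eta\sqrt L\}.$$
By volume, $\Pr\{|S|\le R,\,S\notin\mathcal G\}=O(L^{-4})$. Since $\mathbf E|S|^2\le\mathcal E+T=o(L)$, we also have $\Pr\{S\in\mathcal G_0\}\ge1/2$.

For $y\in\mathcal G$, Bayes' rule gives
$$\mathbf E\big[e^{s|X-y|^2}\,\big|\,S=y\big]=(s/\pi)^T/p(y)\le L^{T+4}.$$
Hence $|\mathbf E[X|S=y]-y|=O(\sqrt{\ln L})$. For $|z|\le R$, Jensen's inequality then yields
$$p(z)=p(y)\,\mathbf E\big[e^{s|y-X|^2-s|z-X|^2}\,\big|\,S=y\big]\ge e^{-s|z-y|^2-o(L)}.$$
Every point $z$ of a segment from $\mathcal G$ to $\mathcal G_0$ is within $(1-\eta/2)\sqrt L$ of an endpoint. Since $(1+\eta)(1-\eta/2)^2\le1-\eta^2/2$, all such points satisfy
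$$p(z)\ge e^{-(1-\eta^2/4)L}.\tag{20}$$

Let $\mathcal I(y)=\sum_v|\nabla_y\sqrt{\pi_y(v)}|^2$, with gradients in $\mathbb R^{2T}$. Differentiation gives
$$\nabla_y\ln\pi_y(v)=2s\big(\mathbf E[X|S=y,V=v]-\mathbf E[X|S=y]\big).$$
Thus $\int p\,\mathcal I=s^2g'(s)=O(e^{-L})$.

Total variation is at most the Euclidean distance between square roots of probability vectors. For $y\in\mathcal G$ and $y'\in\mathcal G_0$, integration along the segment and (20) therefore give
$$\|\pi_y-\pi_{y'}\|^2\le4R^2e^{(1-\eta^2/4)L}\int_0^1(p\,\mathcal I)\big(\theta y+(1-\theta)y'\big)\,d\theta.$$
Integrate against $p(y)p(y')$, as in the usual proof of a Poincaré inequality. For each $\theta$, integrate first in a variable whose coefficient is at least $1/2$, bounding its density by 1 and the Jacobian factor by $4^T$. The result is $O(Le^{-\eta^2L/4})$. Choosing a suitable $y'\in\mathcal G_0$ and writing $\pi_*=\pi_{y'}$, we conclude that
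$$\mathbf E\big[\|\pi_S-\pi_*\|;\,|S|\le R\big]=O(L^{-4}).\tag{21}$$

*Step 2: An observation at gain $\gamma$ detects whether $S$ is large.* Let $W=S+\sqrt\sigma N$, where
$$\sigma=\frac1\gamma-\frac1s\le\frac{4L}{(1+6\eta)\ln L}.$$
Divide the radii between $(2-3\eta)\sqrt L$ and $R$ into $\lceil1/\eta\rceil$ shells of equal width. By Markov's inequality, one shell contains $S$ with probability at most $\eta(\mathcal E+T)/L$. Let $b$ be its middle radius, and let $\mathcal M$ be the event that exactly one of $|S|$ and $|W|$ exceeds $b$. When $S$ is outside this shell, there are two cases.

- The event $|S|\ge\eta\sqrt L$ has probability at most $(\mathcal E+T)/(\eta^2L)$. On it, $\mathcal M$ requires $\sqrt\sigma|N|$ to be at least half the shell width. This is an independent event of probability $o(1)$.
- If $|S|<\eta\sqrt L$, then $\mathcal M$ requires $|N|^2\ge(1-2\eta)^2(1+6\eta)\ln L\ge(1+\eta)\ln L$. This has probability $o(1/L)$.

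Consequently,
$$L\Pr\{\mathcal M\}\le(\eta+o(1))(\mathcal E+T).\tag{22}$$

*Step 3: Bounding $g'(\gamma)$.* Let $\mathcal B=\{|S|\le b\}$, and define
$$\tilde S=\begin{cases}\mathbf E[S|W,V,\mathcal B]&\text{on }\mathcal B,\\S&\text{otherwise,}\end{cases}\qquad\zeta(W)=\begin{cases}\mathbf E[S|W,\mathcal B]&\text{if }|W|\le b,\\W&\text{otherwise.}\end{cases}$$
Then $\mathbf E[\tilde S|W,V]=\mathbf E[S|W,V]$ and $\Pi\zeta=0$. So $\mathbf E|\Pi S|^2\le\mathbf E|\tilde S-\zeta|^2$. We split this expectation into three parts.

- Where $|S|$ and $|W|$ both exceed $b$, the contribution is at most $\sigma T\Pr\{|S|>b\}\le4T(\mathcal E+T)/\ln L$.
- Where neither does, apply (7) conditionally on $\mathcal B$. By convexity and the triangle inequality, the contribution is at most $8b^2\,\mathbf E[\|\pi_S-\pi_*\|;\mathcal B]$. This is $o(1)$ by (21).
- On $\mathcal M$, we have $|\tilde S-\zeta|^2\le(2b+\sqrt\sigma|N|)^2\le32L+2\sigma|N|^2$. The part with $\sigma|N|^2\le40L$ contributes at most $112L\Pr\{\mathcal M\}$. The rest is $o(1)$ by (12), because $40L/\sigma\ge10\ln L$.

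Since $\sigma\gamma\to1$, (6) and (22) give $g'(\gamma)\le(112\eta+o(1))(\mathcal E+T)$. ∎
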